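# Optimal spin filtering through a dissipative atomic point contact

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine how close to the conductance quantum an optical spin filter can operate in a single-mode atomic point contact. For a prescribed small leakage and a prescribed reflectivity of the blocked spin, we find the exact maximum conductance of the other spin over all intensity profiles, detunings and spin-independent potentials. The maximum is reached without any effective Zeeman shift, by a spin-selective absorber acting as a quantum Zeno mirror. For $^6$Li, the theory gives a plateau of $0.976/h$ with a leakage of $10^{-6}$, while 90% of the blocked atoms are returned to their reservoir on both sides.

---

An ideal spin filter transmits every particle of one spin and sends every particle of the other spin back. When the selection is made by light, this ideal is out of reach, because the resonance that distinguishes the spins also scatters photons. Loss then competes with current polarization and with conductance quantization.

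Lebrat *et al.* [1] built such a filter for $^6$Li by focusing a near-resonant tweezer into a quantum point contact (QPC). They found currents of $833\pm98$ and $-19\pm85$ atoms/s for the two spins, which constrains the leakage at the ten-percent level. At two tweezer intensities the plateau fell from $0.84/h$ to $0.72/h$ and $0.55/h$, that is, to 86% and 65% of its bare value. The measurements are described by a Landauer model with a complex potential, which has also been tested on resonance [2]. Later work treated transport through prescribed lossy sites, including their Zeno regime [3–5], and suppressed loss with a dark state [6]. To our knowledge, the best filter allowed by this model has not been determined.

The closest limits come from microwave and optical switches. There, passivity bounds the performance of any two-state device by a single figure of merit [7–10]. These bounds were recently unified and shown to be attained by branched networks [11,12]. They allow one state to be blocked completely at finite loss for the other.

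In this work, we show that a single-mode channel obeys a stronger constraint, and we construct filters that saturate it. This solves the design problem exactly when the reflectivity is specified on the source side. When it is specified on both sides, we locate the optimum for $^6$Li to about $10^{-3}$. All results are analytical and concern non-interacting atoms.

As in Refs. [1,2], an atom of spin $\sigma$ moves along the channel in the potential

$$
V_\sigma(y)=U(y)+\frac{W(y)}{\delta_\sigma+i\Gamma/2},\qquad \delta_\uparrow-\delta_\downarrow=\Delta . \tag{1}
$$

The real potential $U$ contains the zero-point energy of the QPC and any far-detuned gates. The function $W\ge0$ is proportional to the near-resonant intensity, $\Gamma$ is the linewidth, and $\Delta$ is the splitting between two lines of equal strength. An atom that scatters a photon is lost.

We write $T_\sigma$ for the transmission probability, and $R_\sigma$, $R'_\sigma$ for the reflection probabilities on the source and drain sides. The conductance is $G_\sigma=\langle T_\sigma\rangle/h$, where the brackets denote an energy average weighted by minus the derivative of the Fermi function [2].

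Our upper bounds use only that, at every position,

$$
\operatorname{Im}V_\sigma\le0,\qquad |V_\uparrow-V_\downarrow|^2\le\frac{(K-1)^2}{K}\,\operatorname{Im}V_\uparrow\,\operatorname{Im}V_\downarrow \tag{2}
$$

for some $K>1$. The contrast $K$ is the figure of merit of switch theory [7,11]. Equation (1) satisfies (2) with $\sqrt K-1/\sqrt K=2\Delta/\Gamma$, whatever the detuning. So does any sum of such light shifts. For the lines used in Ref. [1], $\Delta/2\pi=162.6$ MHz and $\Gamma/2\pi=5.87$ MHz give $K\simeq3070$. We abbreviate $\rho=(K-1)/(K+1)$.

Our first result is the exact trade-off. Suppose that the blocked spin has $R_\uparrow\ge r^2$ and $T_\uparrow\le t^2$, with $0\le r<1$ and $t>0$. Then every channel obeying (2) satisfies

$$
\boxed{\;T_\downarrow\le t^{2/K}\,\frac{(1-r)^{1-1/K}}{(1-\rho r)^{1+1/K}}\;} \tag{3}
$$

The same inequality holds at any temperature with $T_\downarrow,T_\uparrow,R_\uparrow$ replaced by $hG_\downarrow,hG_\uparrow,\langle R_\uparrow\rangle$.

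Conversely, let $t^2\le(1-r)(1-\rho r)$, which includes the whole high-purity regime $r+t\le1$. Then potentials of the form (1) approach equality in (3) arbitrarily closely, simultaneously at all energies of any prescribed finite window above threshold. Equation (3) is therefore the optimal height of an entire plateau.

The optimal filter uses a single laser, detuned by

$$
\delta_\uparrow=-\frac{\Gamma}{2\sqrt K},\qquad \delta_\downarrow=-\frac{\Gamma\sqrt K}{2}. \tag{4}
$$

Both spins then have the same real light shift, which $U$ cancels, and their loss rates differ by the factor $K$. This is the opposite of the choice in Ref. [1], where the loss rates are equal and the shifts are opposite.

Seen from the source, the filter consists of a weak lossless matching section, a thin intense sheet of light, and a long faint beam. The sheet reflects $|\uparrow\rangle$ by the Zeno mechanism familiar from localized losses [3,5]. The faint beam removes the few $|\uparrow\rangle$ atoms that cross the sheet. For $K(1-r)\gg1$, their separate costs can be read from (3):

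$$
\ln\frac1{T_\downarrow}\simeq\frac1K\left[\frac{2r}{1-r}+\ln\frac{(1-r)^2}{t^2}\right].
$$

The logarithm has no counterpart in the general passivity bounds, which allow $T_\uparrow=0$ together with $T_\downarrow=\rho^2=0.9987$ [10,11]. In contrast, Eq. (3) gives $T_\downarrow\le T_\uparrow^{1/K}$ even for $r=0$. This is the exponential absorption law of a weakly loaded waveguide, which ring resonators are known to surpass [10]. Our result shows that no cavity or lattice inside a single-mode channel can surpass it.

In a two-terminal experiment both reservoirs contain $|\uparrow\rangle$ atoms, so the filter should reflect them on both sides. Our second result covers this case. Let $K\ge10$ and $0<t\le\min(r,1-r)$, and set $q=r-t$ and $Z_q=(1+q)/(1-q)$. If $R_\uparrow,R'_\uparrow\ge r^2$ and $T_\uparrow\le t^2$, then either $T_\downarrow\le2t$ or

$$
T_\downarrow\le T_+=\left[\frac{K^2}{(K-1)(K+Z_q)}\right]^2\min\left\{1,\frac{2t}{(1-q)^2}\right\}^{2/K}. \tag{5}
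$$

Two sheets enclosing a faint beam meet the same specification and approach, again over any finite window,

$$
T_-=\left[\left(1+\frac sK\right)e^{\gamma/K}+\frac{s^2}{2K^2}\sinh\frac\gamma K\right]^{-2}, \tag{6}
$$

where $\sinh\gamma=[(1-r)^2-t^2]/2t$ and $s=Z_q-\tanh(\gamma/2)$. The two values nearly coincide:

$$
\ln\frac{T_+}{T_-}\le\frac{4+\gamma s^2/K^2}{K}. \tag{7}
$$

**Table I. Highest plateau $hG_\downarrow$ for $K=3070$.** The entries are rounded values of Eqs. (3), (5) and (6). In the first row, the optimal filter is the faint beam alone.

| Reflectivity $r^2$ | Leakage $t^2$ | Source side (exact) | Both sides ($T_-$ to $T_+$) |
|---|---|---|---|
| 0 | $10^{-6}$ | 0.9955 | 0.9955 |
| 0.90 | $10^{-3}$ | 0.9878 | 0.9851 to 0.9858 |
| 0.90 | $10^{-6}$ | 0.9856 | 0.9758 to 0.9766 |
| 0.90 | $10^{-12}$ | 0.9811 | 0.9713 to 0.9718 |
| 0.95 | $10^{-6}$ | 0.9735 | 0.9528 to 0.9535 |

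Table I shows that the 14% and 35% plateau reductions of Ref. [1] are far from intrinsic. The same atomic lines allow a reduction of 2.4% with a leakage of $10^{-6}$ and 90% reflection on both sides.

The extremal filters need features much finer than the Fermi wavelength, but a micron-sized beam already recovers much of the gain. Consider an idealized flat-top beam of width 1 µm, detuned by $\delta_\uparrow=\Delta/6$, with its shift on $|\downarrow\rangle$ compensated. At the Fermi energy of Ref. [1] it gives $T_\downarrow=0.967$, $R_\uparrow=R'_\uparrow=0.90$ and $T_\uparrow=8\times10^{-4}$. The scattering probability estimated in Ref. [1] at the same energy is 25%.

These results are predictions of the single-mode Landauer model, and we report no measurement or simulation. The upper bounds hold at any optical resolution, but we have not found the optimum at a fixed resolution. Other transitions, such as those proposed in Ref. [2], enter the bounds through their own value of $K$. Exceeding Eq. (3) at fixed $K$ requires an ingredient outside the model, such as a second path, a coherently coupled auxiliary state [6], time-dependent potentials, or interactions.

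## Materials and methods

### Scattering model

We set $\hbar^2/2m=1$ and $E=k^2>0$. The potentials are bounded and vanish outside an interval $[0,\ell]$. Gaussian tails are covered by a limit, since truncation preserves (2) and the scattering amplitudes are continuous in the $L^1$ norm of the potential.

#### Contrast of the two lines

For Eq. (1), direct substitution gives

$$
|V_\uparrow-V_\downarrow|^2=(2\Delta/\Gamma)^2\operatorname{Im}V_\uparrow\operatorname{Im}V_\downarrow ,
$$

which is (2) with the stated $K$. For a sum of light shifts, (2) follows from the triangle and Cauchy–Schwarz inequalities.

#### Analytic interpolation between the spins

For $\xi$ in the unit disc, define

$$
V(y;\xi)=\operatorname{Re}V_\downarrow+i\operatorname{Im}V_\downarrow\,\frac{1+c\xi}{1-c\xi},
\qquad c(y)=\frac1\rho\,\frac{V_\uparrow-V_\downarrow}{V_\uparrow-V_\downarrow^*}.
$$

Where $\operatorname{Im}V_\downarrow=0$, Eq. (2) forces $V_\uparrow=V_\downarrow$, and we put $c=0$. The identity

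$$
|V_\uparrow-V_\downarrow^*|^2=|V_\uparrow-V_\downarrow|^2+4\operatorname{Im}V_\uparrow\operatorname{Im}V_\downarrow
$$

and Eq. (2) imply $|c|\le1$. Hence $V(y;\xi)$ is analytic in $\xi$, is bounded uniformly on compact subsets of the disc, and has $\operatorname{Im}V\le0$. It equals $V_\downarrow$ at $\xi=0$ and $V_\uparrow$ at $\xi=\rho$.

#### Amplitudes and flux

Let $f$ solve $-f''+V(y;\xi)f=k^2f$ on $[0,x]$. At $x$, impose values of $(f,f')$ that do not depend on $\xi$ and carry the flux $\operatorname{Im}(f^*f')=k$. For the whole channel, $x=\ell$ and these are the values of the outgoing plane wave. Other choices will be needed for the two-sided bound.

Define $a$ and $b$ by $f(0)=a+b$ and $f'(0)=ik(a-b)$, so that $T=|a|^{-2}$ and $R=|b/a|^2$. Both are analytic in $\xi$, by Picard iteration. Integrating $\partial_y\operatorname{Im}(f^*f')=\operatorname{Im}V\,|f|^2$ gives

$$
|a|^2-|b|^2=1+\frac1k\int_0^x|\operatorname{Im}V|\,|f|^2\,dy\ \ge1 . \tag{8}
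$$

## Upper bounds

### Reflection on the source side

The absence of transmission zeros makes $\ln T$ harmonic in $\xi$. This is the classical minimum-phase property of ladder networks [13]. The new step is a family of non-negative harmonic functions that also contains the reflection.

#### Harnack estimate

First take $r=\sqrt{R_\uparrow}$. Choose $\theta$ such that $e^{i\theta}b/a=r$ at $\xi=\rho$, and define

$$
D=a-e^{i\theta}b,\qquad Y=\frac{a+e^{i\theta}b}{D},\qquad X=\operatorname{Re}Y,\qquad w=\frac1{|D|^2}.
$$

By (8), $D$ has no zeros in the disc, so $X$ and $\ln w$ are harmonic. Equation (8) also gives

$$
X-w=\frac1k\int_0^x|\operatorname{Im}V|\,|f/D|^2\,dy\ \ge0 . \tag{9}
$$

For every $\lambda>0$, the function

$$
u_\lambda=\lambda X-\ln(\lambda w)-1
$$

is therefore harmonic, and $u_\lambda\ge\lambda w-\ln(\lambda w)-1\ge0$.

Harnack's inequality states that a non-negative harmonic function on the unit disc obeys $u(\rho)\le\frac{1+\rho}{1-\rho}u(0)$. Here the factor equals $K$, so

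$$
K\ln w_\downarrow-\ln w_\uparrow\le\lambda(KX_\downarrow-X_\uparrow)-(K-1)(1+\ln\lambda).
$$

Letting $\lambda\to\infty$ shows that $M=(KX_\downarrow-X_\uparrow)/(K-1)$ is positive. Choosing $\lambda=1/M$ then gives

$$
w_\downarrow^K\le w_\uparrow M^{K-1}. \tag{10}
$$

We now return to probabilities. Set

$$
Z_r=\frac{1+r}{1-r},\qquad n=\frac{K+Z_r}{K+1}=\frac{1-\rho r}{1-r}.
$$

The choice of $\theta$ gives $X_\uparrow=Z_r$ and $w_\uparrow=T_\uparrow/(1-r)^2$. Since $1+Y=2a/D$,

$$
T_\downarrow=\frac{4w_\downarrow}{|1+Y_\downarrow|^2}\le\frac{4w_\downarrow}{(1+X_\downarrow)^2}. \tag{11}
$$

The weighted inequality of arithmetic and geometric means yields

$$
\frac{1+X_\downarrow}{2}=\frac{(K-1)M+(K+1)n}{2K}\ge M^{\frac{K-1}{2K}}\,n^{\frac{K+1}{2K}} . \tag{12}
$$

Combining (10)–(12), we obtain

$$
T_\downarrow\le\left[\frac{T_\uparrow}{(1-r)^2}\right]^{1/K}n^{-1-1/K}. \tag{13}
$$

#### Monotonicity and thermal average

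Equation (13) can be written as

$$
T_\downarrow\le T_\uparrow^{1/K}\,\Phi(R_\uparrow)^{1-1/K},\qquad \Phi(R)=(1-\sqrt R)(1-\rho\sqrt R)^{-1/\rho}.
$$

The derivative

$$
\Phi'(R)=-\tfrac12(1-\rho)(1-\rho\sqrt R)^{-1-1/\rho}
$$

is negative and decreasing. Because $\Phi$ decreases, Eq. (3) follows whenever $R_\uparrow\ge r^2$ and $T_\uparrow\le t^2$. Because $\Phi$ is concave, the Hölder and Jensen inequalities give

$$
\langle T_\downarrow\rangle\le\langle T_\uparrow\rangle^{1/K}\langle\Phi(R_\uparrow)\rangle^{1-1/K}\le\langle T_\uparrow\rangle^{1/K}\,\Phi(\langle R_\uparrow\rangle)^{1-1/K}.
$$

Energies at which the channel is closed are included with $T_\sigma=0$ and $R_\sigma=1$. This proves the statement at finite temperature.

#### A bound independent of the leakage

We also need $w_\downarrow\le M$. If $w_\uparrow\le w_\downarrow$, this follows from (10). Otherwise we use an overlap argument of the kind found in Refs. [9,10].

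The Wronskian of $f_\uparrow$ and $f_\downarrow$ vanishes at $x$ and has modulus $k|D_\uparrow D_\downarrow(Y_\uparrow-Y_\downarrow)|$ at $0$. Green's identity therefore gives

$$
|Y_\uparrow-Y_\downarrow|=\frac1k\left|\int_0^x(V_\uparrow-V_\downarrow)\frac{f_\uparrow f_\downarrow}{D_\uparrow D_\downarrow}\,dy\right| .
$$

With (2), (9) and the Cauchy–Schwarz inequality,

$$
(X_\uparrow-X_\downarrow)^2\le\frac{(K-1)^2}{K}(X_\uparrow-w_\uparrow)(X_\downarrow-w_\downarrow).
$$

Put $P=X_\uparrow-w_\downarrow$ and $Q=X_\downarrow-w_\downarrow\ge0$. As $w_\uparrow>w_\downarrow$, the last inequality implies $(P-KQ)(P-Q/K)\le0$. Thus $P\le KQ$, which is $w_\downarrow\le M$.

Equation (11) now gives

$$
T_\downarrow\le\frac{4K^2M}{[(K-1)M+K+Z_r]^2}\le\frac{K^2}{(K-1)(K+Z_r)} .
$$

This bound decreases with $r$ and is at least $1/n\ge n^{-1-1/K}$. Together with (3), it shows that $R_\uparrow\ge r^2$ and $T_\uparrow\le\tau$ imply

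$$
T_\downarrow\le\frac{K^2}{(K-1)(K+Z_r)}\min\left\{1,\frac{\tau}{(1-r)^2}\right\}^{1/K}. \tag{14}
$$

### Reflection on both sides

We cut the channel at a point $x$ and apply (14) to each part.

#### Waves at the cut

Let $\mathbf e$ be the vector $(f,f')$ at $x$ of the $|\downarrow\rangle$ state incident from the source, rescaled by a positive factor to carry flux $k$. This is possible because its flux is positive everywhere, and $\mathbf e$ depends continuously on $x$.

For both spins, we use $\mathbf e$ and $\mathbf e^*$ as the right- and left-moving waves at the cut. A combination $\alpha\mathbf e+\beta\mathbf e^*$ carries the flux $k(|\alpha|^2-|\beta|^2)$. Equation (14) thus applies to the left part and, after a mirror reflection, to the right part.

Denote the transmission amplitudes of the parts by $A_{L,R}$, their outer reflection amplitudes by $B_{L,R}$, and their inner ones by $C_{L,R}$. The transmissions do not depend on direction, because $(\mathbf e,\mathbf e^*)$ has the same Wronskian as the pair of plane waves. Flux balance gives $|A_{L,R}|\le1$ and $|C_{L,R}|<1$. The amplitudes of the whole channel are

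$$
A=\frac{A_LA_R}{1-C_LC_R},\qquad
B=B_L+\frac{A_L^2C_R}{1-C_LC_R},\qquad
B'=B_R+\frac{A_R^2C_L}{1-C_LC_R}. \tag{15}
$$

For $|\downarrow\rangle$, the choice of $\mathbf e$ makes $C_R=0$. Hence, for every $x$,

$$
T_\downarrow=|A_{L\downarrow}|^2\,|A_{R\downarrow}|^2 . \tag{16}
$$

#### Position of the cut

Assume $T_\downarrow>2t$. At $x=\ell$, we have $|A_{R\uparrow}|=1\ge|A_{L\uparrow}|$.

At $x=0$, the left part is independent of spin, so $|A_{L\uparrow}|^2\ge T_\downarrow$ by (16). If $|A_{R\uparrow}|>|A_{L\uparrow}|$ held there, Eq. (15) would give $\sqrt{T_\uparrow}\ge T_\downarrow/2>t$, contrary to the specification.

By continuity, some cut therefore has $|A_{L\uparrow}|=|A_{R\uparrow}|$. At this cut, Eq. (15) gives, for $|\uparrow\rangle$,

$$
|A_L|^2=|A_R|^2\le2|A|\le2t,\qquad |B_L|\ge|B|-|A|\ge q,\qquad |B_R|\ge|B'|-|A|\ge q .
$$

Applying (14) to both parts, with $r$ replaced by $q$ and $\tau=2t$, and multiplying as in (16), proves Eq. (5).

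## Optimal filters

### Building blocks

At the detunings (4),

$$
\frac1{\delta_\uparrow+i\Gamma/2}=-\frac2\Gamma\,\frac{\sqrt K+iK}{K+1},\qquad
\frac1{\delta_\downarrow+i\Gamma/2}=-\frac2\Gamma\,\frac{\sqrt K+i}{K+1}.
$$

After cancelling the common real part with $U$, we can realize $V_\uparrow=U_0-iv$ and $V_\downarrow=U_0-iv/K$ for any real $U_0(y)$ and any $v(y)\ge0$.

We propagate the column $(f,g)=(f,f'/ik)$ from right to left. A uniform layer of width $d$ and wavenumber $k'$ has the matrix

$$
\begin{pmatrix}\cos k'd&-i(k/k')\sin k'd\\-i(k'/k)\sin k'd&\cos k'd\end{pmatrix}. \tag{17}
$$

Three elements follow from it.

- **Sheet.** For $v=ks/d$ and $d\to0$, the matrix for $|\uparrow\rangle$ tends to $\begin{pmatrix}1&0\\s&1\end{pmatrix}$.
- **Faint beam.** For $v=2k\gamma/d$ and $d\to\infty$ through multiples of $2\pi/k$, it tends to $\begin{pmatrix}\cosh\gamma&\sinh\gamma\\\sinh\gamma&\cosh\gamma\end{pmatrix}$.
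- **Matching section.** A lossless quarter-wave layer with $k'=\sqrt n\,k$, followed on its right by a free quarter-wave gap, has the matrix $-\operatorname{diag}(n^{-1/2},n^{1/2})$.

For $|\downarrow\rangle$, the parameters $s$ and $\gamma$ are divided by $K$. Starting from $(1,1)$ at the drain, the source-side amplitudes are $a=(f+g)/2$ and $b=(f-g)/2$.

### Source-side filter

The sequence of matching section, sheet and faint beam has

$$
T=\frac{4n\,e^{-2\gamma}}{[1+n(1+s)]^2},\qquad \sqrt R=\frac{n(1+s)-1}{n(1+s)+1}.
$$

Choose

$$
n=\frac{1-\rho r}{1-r},\qquad s=\frac{(1+\rho)r}{1-\rho r},\qquad e^{-2\gamma}=\frac{t^2}{(1-r)(1-\rho r)} .
$$

The requirement $\gamma\ge0$ is exactly the stated condition on $t$. Since $n(1+s)=Z_r$, we obtain $R_\uparrow=r^2$ and $T_\uparrow=t^2$. Since $ns/K=n-1$, we obtain $T_\downarrow=e^{-2\gamma/K}/n$. This is equality in (13), and hence in (3).

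### Symmetric filter

The sequence of sheet, faint beam and sheet has

$$
a=(1+s)\cosh\gamma+\left(1+s+\tfrac{s^2}2\right)\sinh\gamma,\qquad
-b=s\cosh\gamma+\tfrac{s^2}2\sinh\gamma . \tag{18}
$$

It follows that

$$
1-\sqrt R+\sqrt T=\frac2{1+s+\tanh(\gamma/2)},\qquad
1-\sqrt R-\sqrt T=\frac2{1+s+\coth(\gamma/2)} .
$$

With $s$ and $\gamma$ as defined below Eq. (6), the right-hand sides equal $1-r+t$ and $1-r-t$. Both parameters are non-negative, because $r+t\le1$ and $Z_q\ge1$. Thus $R_\uparrow=R'_\uparrow=r^2$ and $T_\uparrow=t^2$. Dividing $s$ and $\gamma$ by $K$ in (18) gives Eq. (6).

To compare with the upper bound, let $N=\max\{1,(1-q)^2/2t\}$. Using $s\le Z_q$ and $\sinh z\le ze^z$,

$$
T_-^{-1/2}\le\left(1+\frac{Z_q}K\right)e^{\gamma/K}\left(1+\frac{\gamma s^2}{2K^3}\right),\qquad
T_+^{-1/2}=\left(1-\frac1K\right)\left(1+\frac{Z_q}K\right)N^{1/K}.
$$

Moreover $\sinh\gamma\le N$, so $\gamma\le\ln N+\ln(1+\sqrt2)$. Therefore

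$$
\ln\frac{T_+}{T_-}\le\frac2{K-1}+\frac{2\ln(1+\sqrt2)}K+\frac{\gamma s^2}{K^3},
$$

which implies Eq. (7) for $K\ge10$.

### From one energy to a plateau

Fix a window $0<E_1\le E\le E_2$ and an accuracy $\epsilon$. Choose finite layers whose probabilities at $k=1$ are within $\epsilon$ of the ideal ones. By continuity, this remains true in a neighborhood of $k=1$.

The rescaled potentials $\Lambda^2V_\sigma(\Lambda y)$ still have the form (1), with the same detunings. At wavenumber $p$, they scatter as the original layers do at $p/\Lambda$. Place them on the floor of a spin-independent well of depth $\Lambda^2$, where $p=\sqrt{\Lambda^2+E}$. Then $p/\Lambda\to1$ uniformly on the window as $\Lambda\to\infty$.

Connect the floor to each lead by a logistic step, of shape $1/(1+e^{\pm y/L})$. The reflection amplitude of such a step has modulus [14]

$$
\frac{\sinh\pi L(p-k)}{\sinh\pi L(p+k)}\le e^{-2\pi L\sqrt{E_1}} .
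$$

Take $L$ large and truncate the tails of the steps sufficiently far away. By (15), the probabilities of the complete structure then differ from the ideal ones by less than $2\epsilon$ throughout the window.

The ideal values are continuous in $r$ and $t$. Aiming at a slightly stricter specification therefore enforces $R_\uparrow\ge r^2$ and $T_\uparrow\le t^2$ exactly, and also $R'_\uparrow\ge r^2$ for the symmetric filter. The conductances differ from these plateau values by at most the thermal weight outside the window.

### Flat-top example

We take the kinetic energy $E_F=k_B\cdot0.22$ µK and the Fermi wavelength 2.7 µm of Ref. [1]. A width $d=1$ µm then gives $kd=2.33$. We set $\delta_\uparrow=\Delta/6$, let $U$ cancel $\operatorname{Re}V_\downarrow$ inside the beam, and choose the intensity such that $\operatorname{Re}V_\uparrow=4E_F$. Equation (1) gives

$$
V_\uparrow=(4-0.360\,i)E_F,\qquad V_\downarrow=-0.0146\,i\,E_F .
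$$

With $\kappa^2=V-k^2$, Eq. (17) yields

$$
\frac1T=\left|\cosh\kappa d+\frac i2\left(\frac\kappa k-\frac k\kappa\right)\sinh\kappa d\right|^2,\qquad
\frac RT=\frac14\left|\left(\frac\kappa k+\frac k\kappa\right)\sinh\kappa d\right|^2 .
$$

For $|\uparrow\rangle$, $\kappa/k=1.735-0.104\,i$, so $T_\uparrow=8\times10^{-4}$ and $R_\uparrow=0.90$. For $|\downarrow\rangle$, the same formula gives $T_\downarrow\simeq e^{-0.0146\,kd}=0.967$.
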